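\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{hyp}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Proba}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Hawkes networks stabilized by inhibition]{Limit theorems for large Hawkes networks stabilized by inhibition.}
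\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite or infinite networks of non linear Hawkes processes with signed kernels and unbounded jump rates, such as $x\mapsto x^+$. Each synapse is weak, but the total excitation and inhibition received by a neuron may be far beyond any contraction condition. We prove that if the deterministic rate equation has a non degenerate, globally exponentially stable equilibrium, then the network has a unique stationary version (under a moment condition if it is infinite), mixes exponentially fast, and satisfies a Law of Large Numbers and a Central Limit Theorem. No constant depends on the number of neurons. For the rate $x^+$ the stability condition is also necessary, and the asymptotic mean and covariance are given by the formulas of the linear theory, applied to the signed kernel, up to exponentially small errors.
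\end{abstract}

\maketitle

\section{Introduction.}\label{secintro}

Multivariate Hawkes processes \cite{hawkes} are a standard model for the spike trains of interacting neurons. Neuron $i$ fires with intensity
\begin{equation}\label{eqintens}
\Lambda_i(t)=f_i(X_i(t)),\qquad X_i(t)=\lambda_i+\sum_{j}\int_{(-\infty,t)}h_{ij}(t-s)\,N_j(ds),
\end{equation}
where $N_j$ is the spike train of neuron $j$, $\lambda_i$ is a \emph{baseline}, $f_i$ is a \emph{jump rate function} and $h_{ij}$ is the \emph{kernel} of the synapse from $j$ to $i$. Negative values of $h_{ij}$ describe inhibition. We call $X_i$ the \emph{potential} of neuron $i$, and we write $H_{ij}=\int h_{ij}$.
\medskip

The linear case ($f_i(x)=x$, $h\geq0$, finitely many neurons) is well understood. If $H$ has spectral radius less than $1$, the counts satisfy a Law of Large Numbers (LLN) and a Central Limit Theorem (CLT) with mean and covariance
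\begin{equation}\label{eqlinear}
m=(\Id-H)^{-1}\lambda,\qquad \Sigma=(\Id-H)^{-1}\diag(m)\,(\Id-H^{\top})^{-1},
\end{equation}
see \cite{bacry}. In neuroscience these formulas are commonly used with signed kernels, as an approximation (see e.g.\ \cite{pernice}).
\medskip

The non linear theory mostly rests on the contraction condition of Br\'emaud and Massouli\'e \cite{bre}: for $1$-Lipschitz rates, the matrix $(\int|h_{ij}|)$ should have spectral radius less than $1$. Conditions of this kind yield the CLT \cite{zhu,chengwang}, dependence bounds in high dimension \cite{chen} and stationary versions of infinite systems \cite{mas}. They count inhibition as if it were excitation. For compactly supported kernels and non decreasing rates, one can replace $|h|$ by $h^+$ thanks to a renewal structure \cite{costa,sulem}. In this way Cattiaux, Colombani and Costa \cite{CCC} obtained a LLN, a CLT and deviation estimates for one neuron with $f(x)=x^+$. They showed that \eqref{eqlinear} fails in general for signed kernels. They asked for a multivariate theory, and for a link between $h$ and the renewal law which determines their limits.

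Renewal arguments meet two obstacles in a network. First, a renewal requires all neurons to be silent together. This takes a time exponential in their number, and never happens if there are infinitely many. Second, a condition on $h^+$ discards inhibition, whereas in a widely used picture of neuronal circuits excitation alone is unstable and inhibition restores stability \cite{tsodyks}.

Some results do exploit inhibition in a system of fixed size. Raad and L\"ocherbach \cite{raad} treat two populations with exponential kernels. For a common exponential kernel and the rate $x^+$, Baeumer and Kresin \cite[Theorem 6.1]{BK} deduce the existence of an invariant law from the stability of a fluid equation. They also prove that existence is undecidable in general, so that no complete algorithmic criterion can be expected. For large systems, mean field limits lead to the \emph{rate equation}
\begin{equation}\label{eqrate}
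r_i(t)=f_i\Big(\lambda_i+\sum_j\int_0^\infty h_{ij}(s)\,r_j(t-s)\,ds\Big)
\end{equation}
and its variants \cite{DFH,CDLO,DLP}, on bounded time intervals. Agathe-Nerine \cite{agathe} shows that the network stays near the equilibrium of the limit equation up to times polynomial in its size, for excitatory interactions and under a contraction condition.
\medskip

Our goal is to show that \eqref{eqrate} decides the behaviour of the network for all times, whatever its size and its graph. We assume that the total weight entering or leaving a neuron is at most $B$, which is arbitrary, and that each single weight is at most $\delta$, which is small but independent of the number of neurons. If \eqref{eqrate} has a non degenerate, globally exponentially stable equilibrium, we prove that the network is exponentially ergodic and satisfies a LLN and a CLT. For the rate $x^+$ we show that \eqref{eqlinear}, restricted to the active neurons, holds up to errors $e^{-c/\delta}$, and that the stability assumption is necessary. To our knowledge this is the first general ergodicity criterion for Hawkes networks which is uniform in their size and allows supercritical excitation.
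\medskip

The difficulty is that the usual coupling through a common Poisson measure cannot see cancellations. One extra spike creates a number of discrepancies governed by $|h|$, and this number may exceed $1$. We estimate instead the \emph{expected} effect of one extra spike. It solves a linear equation in which signs are kept. We show that this equation is a small perturbation of the adjoint of the linearized rate equation, in a norm weighted by a high moment of the potentials.

Several ingredients are classical. Summing the influences of single sites goes back to Dobrushin \cite{dobrushin}. Tuning the weight of a Lyapunov function inside a norm is taken from Hairer and Mattingly \cite{HM}. Moment bounds are deduced from a deterministic equation as in the fluid limit method \cite{dai}, and we make them uniform in the dimension with the truncation used in Marcinkiewicz interpolation.

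\section{Notation, definitions and results.}\label{secresults}

\subsection{Hawkes networks}
Let $I$ be a finite or countable set. For $i,j\in I$, let $\lambda_i\in\R$, let $f_i:\R\to\R^+$ be $1$-Lipschitz, and let $h_{ij}$ be a signed measurable function vanishing outside $(0,1]$. The Lipschitz constant and the length of the memory are normalizations. We set $w_{ij}=\sup_t|h_{ij}(t)|$ and we fix $\delta\in(0,1]$ such that
$$w_{ij}\leq\delta\quad\text{for all } i,j .$$
We write $(h*r)_i(t)=\sum_j\int h_{ij}(s)r_j(t-s)ds$. The $L^q$ norm of a random variable is $\|\cdot\|_q$, and $|\cdot|_\infty$ is the supremum of a deterministic family over all its arguments.

\begin{definition}
An \emph{initial condition} is a family $N^0=(N^0_j)_{j\in I}$ of finite point processes on $(-1,0]$. We set
$$M_q(N^0)=\sup_j\|N^0_j((-1,0])\|_q .$$
A \emph{Hawkes network} started from $N^0$ is a family of point processes which extends $N^0$ and which, on $(0,\infty)$, has no simultaneous points and has intensities \eqref{eqintens}. A \emph{stationary version} is a stationary family with the last two properties on the whole line.
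\end{definition}

When $I$ is infinite we assume $M_1(N^0)<\infty$, and we consider the unique solution such that $\sup_j\E N_j((0,t])<\infty$ for all $t$ (see Section \ref{secconstr}).

\subsection{Assumptions}
A \emph{history} for \eqref{eqrate} is a bounded measurable $r^0:I\times(-1,0]\to\R$. It has a unique extension $r$ which solves \eqref{eqrate} for $t>0$ and is bounded on bounded time intervals.

\begin{hyp}\label{hyp}
There are constants $B\geq1$, $\eta\in(0,1]$ and $C_0,\gamma_0>0$ such that:
\begin{itemize}
\item[$i)$] $\sum_jw_{ij}\leq B$ and $\sum_jw_{ji}\leq B$ for every $i$.
\item[$ii)$] There is an equilibrium $r^*_i=f_i(x^*_i)$, $x^*=\lambda+Hr^*$, with $|r^*|_\infty\leq B$. On $[x_i^*-\eta,x_i^*+\eta]$ the function $f_i$ is differentiable, and $f_i'$ and $\sqrt{f_i}$ are $\eta^{-1}$-Lipschitz.
\item[$iii)$] For every history $r^0$ and every $t>0$,
$$|r(t)-r^*|_\infty\leq C_0\,e^{-\gamma_0t}\,|r^0-r^*|_\infty .$$
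\end{itemize}
\end{hyp}

We speak of the \emph{rectified case} when $f_i(x)=x^+$ and $|x_i^*|\geq2\eta$ for all $i$. The regularity required in $ii)$ then holds. Neurons may be active ($x^*_i>0$) or silent ($x^*_i<0$) at equilibrium.

\begin{rmq}
Gronwall's lemma gives
\begin{equation}\label{eqgronwall}
|r(t)-r^*|_\infty\leq Be^{Bt}|r^0-r^*|_\infty .
\end{equation}
Hence $iii)$ is a finite time condition: it holds as soon as the distance to $r^*$ on some fixed window $(\tau-1,\tau]$ is always at most half the initial distance. Since $r\geq0$ on $(0,1]$, it is also enough to check $iii)$ for non negative histories. \hfill$\diamondsuit$
\end{rmq}

\subsection{Ergodicity, LLN and CLT}
In the next three theorems, $\delta_0,\gamma,p_*,c,C$ are positive constants which depend only on $(B,\eta,C_0,\gamma_0)$.

\begin{thm}[\textbf{Ergodicity}]\label{thmerg}
Suppose that Assumption \ref{hyp} holds and that $\delta\leq\delta_0$.
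\begin{itemize}
\item[$i)$] There is, in law, exactly one stationary version $\bar N$ with $\sup_j\|\bar N_j((0,1])\|_{p_*}<\infty$. If $I$ is finite, there is no other stationary version. Its potentials satisfy
\begin{equation}\label{eqstatmom}
\sup_i\|\bar X_i(0)-x^*_i\|_q\leq C(\sqrt{q\delta}+q\delta),\qquad q\geq1 .
\end{equation}
\item[$ii)$] Let $m_i=\E\bar N_i((0,1])$. For every initial condition, every finite $J\subset I$ and every $t>0$,
\begin{align}
d_{TV}\big(N|_{J\times(t,\infty)},\bar N|_{J\times(t,\infty)}\big)&\leq C\,|J|\,(1+M_{p_*}(N^0))\,e^{-\gamma t},\label{eqTV}\\
\sup_i|\E\Lambda_i(t)-m_i|&\leq C\,(1+M_{p_*}(N^0))\,e^{-\gamma t},\label{eqmeanconv}
\end{align}
where $d_{TV}$ is the total variation distance between the laws.
\end{itemize}
\end{thm}

In particular a network of $n$ neurons started from the empty configuration reaches equilibrium, as a whole and in total variation, in time $O(\ln n)$.

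\begin{thm}[\textbf{Law of Large Numbers and Central Limit Theorem}]\label{thmclt}
Under the assumptions of Theorem \ref{thmerg}, the limits $\Sigma_{ik}=\lim_{t\to\infty} t^{-1}\Cov(\bar N_i((0,t]),\bar N_k((0,t]))$ exist. If $M_{p_*}(N^0)<\infty$, then for every $i$ and every finite $J$, as $t\to\infty$,
$$\frac{N_i((0,t])}{t}\to m_i\quad a.s.,\qquad \Big(\frac{N_j((0,t])-m_jt}{\sqrt t}\Big)_{j\in J}\Longrightarrow\mathcal N\big(0,\Sigma|_{J\times J}\big).$$
\end{thm}

We next express the limits in terms of $h$. Let $a_i=f_i'(x^*_i)$ and $D=\diag(a_i)$.

\begin{thm}[\textbf{Mean and covariance}]\label{thmformula}
Under the assumptions of Theorem \ref{thmerg}, $\Id-DH$ has an inverse matrix $G$ with $\sup_i\sum_j|G_{ij}|\leq C$, and for all $i,k$,
$$|m_i-r^*_i|\leq C\delta,\qquad \Big|\Sigma_{ik}-\sum_jG_{ij}\,r^*_j\,G_{kj}\Big|\leq C\sqrt\delta .$$
In the rectified case, $r^*=GD\lambda$ and both errors are at most $Ce^{-c/\delta}$.
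\end{thm}

In the rectified case with all neurons active, $D=\Id$ and these are the formulas \eqref{eqlinear}.
\medskip

We finally state a converse. Consider any network satisfying Assumption \ref{hyp} $i)$, with no smallness of the weights. Its \emph{$K$-fold replica} is the network on $I\times\{1,\dots,K\}$ in which $(i,k)$ has baseline $\lambda_i$ and rate $f_i$, and receives the kernel $h_{ij}/K$ from each $(j,l)$. Its weights are at most $B/K$. For the rate $x^+$, adding up the $K$ copies of each neuron gives the network with kernel $h$ and baseline $K\lambda$.

\begin{thm}[\textbf{The criterion is sharp}]\label{thmconverse}
In the rectified case, suppose that $i)$ and $ii)$ of Assumption \ref{hyp} hold. The following are equivalent.
\begin{itemize}
\item[(a)] Assumption \ref{hyp} $iii)$ holds for some $C_0,\gamma_0>0$.
\item[(b)] There are $C,\gamma>0$ and $p_*\geq1$ such that, for all large $K$, the $K$-fold replica satisfies \eqref{eqmeanconv} for all initial conditions, with some vector $m$ depending on $K$.
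\end{itemize}
\end{thm}

\section{Examples with supercritical excitation.}\label{secexample}

The following sufficient condition for stability is a form of the circle criterion of control theory \cite{zames}. Its proof uses the classical device of exponential weights.

\begin{prop}\label{propcircle}
Let $I=\Z^d\times\{1,\dots,n\}$ with $d\geq0$, and let $|i-j|$ be the sup distance between the sites of $i$ and $j$. Suppose that the $f_i$ are non decreasing, that $w_{ij}\leq bL^{-d}\1_{|i-j|\leq L}$ for some $L\geq1$, and that for some $\kappa\in[0,1)$,
\begin{equation}\label{eqcircle}
\langle v,h*v\rangle\leq\kappa\,\langle v,v\rangle\quad\text{for all } v\in L^2(I\times\R).
\end{equation}
Then any bounded equilibrium satisfies Assumption \ref{hyp} $iii)$, with constants depending only on $(d,n,b,\kappa)$.
\end{prop}

\begin{proof}
Row and column sums of $w$ are at most $B=\max(1,3^dnb)$. Let $y=r-r^*$. Since $f_i$ is non decreasing and $1$-Lipschitz, $y_i(t)^2\leq y_i(t)(h*y)_i(t)$ for $t>0$. Fix $o\in I$ and $T>0$. Let $v^0$ and $v$ be the restrictions of $e^{\gamma_0(t-|i-o|/L)}y_i(t)$ to $(-1,0]$ and to $(0,T]$. Then
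$$\langle v,v\rangle\leq\langle v,\tilde h*(v+v^0)\rangle,\qquad \tilde h_{ij}(s)=e^{\gamma_0(s+(|j-o|-|i-o|)/L)}h_{ij}(s).$$
By Schur's test, convolution by $\tilde h-h$ has norm at most $B(e^{2\gamma_0}-1)$. Choose $\gamma_0$ so that this equals $(1-\kappa)/2$. We obtain $\|v\|_{L^2}\leq C\|v^0\|_{L^2}\leq CL^{d/2}|r^0-r^*|_\infty$. For $1<t\leq T$, the Cauchy--Schwarz inequality gives
$$|y_o(t)|\leq\Big(\sum_jw_{oj}^2\Big)^{1/2}e^{-\gamma_0(t-2)}\|v\|_{L^2},$$
and $\sum_jw_{oj}^2\leq BbL^{-d}$. For $t\leq1$ we use \eqref{eqgronwall}.
\end{proof}

\noindent\emph{An infinite lattice.} On $\Z^d$, $d\geq1$, take $f_i(x)=x^+$, a constant baseline $\lambda>0$, and
$$h_{ij}(t)=-\frac b{L^{d}}\,(1-t)\cos(\omega t)\prod_{l=1}^d\Big(1-\frac{|i_l-j_l|}{L}\Big)^+,\qquad 0<t\leq1 .$$
The functions $(1-|t|)^+$ and $\cos(\omega t)$ are positive definite, so \eqref{eqcircle} holds with $\kappa=0$. The row sums of $H$ equal $-S$ for some $S\in[0,B]$, and $x_i^*=r_i^*=\lambda/(1+S)$ is an equilibrium. Thus for all $b,\omega,\lambda>0$, Theorems \ref{thmerg}--\ref{thmformula} apply once the range $L$ is large enough. If $\omega>\pi/2$, the total excitation $\sum_j\int h_{ij}^+$ is as large as we wish for large $b$.
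\medskip

\noindent\emph{Excitatory and inhibitory neurons.} Start from a network satisfying Assumption \ref{hyp}, and take any non negative kernels $g_{ij}$ on $(0,1]$ whose weights have bounded row and column sums. Replace neuron $i$ by two neurons $(i,+)$ and $(i,-)$, with baseline $\lambda_i$ and rate $f_i$. Both receive the kernel $h^+_{ij}+g_{ij}$ from $(j,+)$ and the kernel $-h^-_{ij}-g_{ij}$ from $(j,-)$. In the rate equation their rates agree for $t>0$, and so solve the original equation for $t>1$. Assumption \ref{hyp} therefore still holds, with other constants. Each neuron is now purely excitatory or purely inhibitory, and the excitatory subnetwork can be arbitrarily supercritical.
\medskip

\noindent\emph{One neuron with a large baseline.} For the model of \cite{CCC} we obtain the following, with no condition on $\int h^+$.

\begin{cor}
Let $h$ be bounded and vanish outside $(0,1]$, with $\sup_{\omega\in\R}\int h(t)\cos(\omega t)dt<1$. For $\lambda$ large enough, the Hawkes process with rate $x^+$, baseline $\lambda$, kernel $h$ and empty initial condition satisfies a LLN and a CLT with
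$$m=\frac{\lambda}{1-\int h}+O(e^{-c\lambda}),\qquad\sigma^2=\frac{\lambda}{(1-\int h)^3}+O(e^{-c\lambda}),$$
where the constants depend only on $h$.
\end{cor}

\begin{proof}
Let $K=\lceil\lambda\rceil$. The process is the sum of the components of the $K$-fold replica of one neuron with baseline $\lambda/K\in[\frac12,1]$. That neuron has the equilibrium $x^*=r^*=\lambda/(K(1-\int h))>0$. By Plancherel's formula, Proposition \ref{propcircle} applies with $d=0$ and $n=1$. The rate equation of the replica depends on its history only through the average over the copies, so the replica satisfies Assumption \ref{hyp} uniformly in $\lambda$. The columns of its matrix $G$ sum to $1/(1-\int h)$. It remains to add up the $K$ means and the $K^2$ covariances in Theorem \ref{thmformula}.
\end{proof}

This is consistent with the counterexamples to \eqref{eqlinear} in \cite{CCC}, whose kernels are proportional to $\lambda$.

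\section{Proofs.}\label{secproof}

Assumption \ref{hyp} is in force, except in Section \ref{secconv}. Constants $C,c$ depend only on $(B,\eta,C_0,\gamma_0)$, and any further dependence is shown by a subscript. We set
$$Z_i(t)=|X_i(t)-x^*_i| .$$

\subsection{Construction and first estimates}\label{secconstr}
Take a positive probability vector $\pi^0$ on $I$ and set $\pi=\sum_{k\geq0}(2B)^{-k}\pi^0w^k$. Then $\pi$ is summable and $\sum_i\pi_iw_{ij}\leq2B\pi_j$. Let $\cH_t$ be the set of configurations $\omega$ on $I\times(-1,t]$ with $\sum_j\pi_j\omega_j((-1,t])<\infty$.

Fix $t\geq0$, $\omega\in\cH_t$, and a bounded measurable deterministic \emph{input} $\xi=(\xi_i(s))$. Let $(Q_i)$ be independent unit Poisson measures on $(0,\infty)^2$. We extend $\omega$ by solving
\begin{equation}\label{eqthin}
N_i(ds)=\int\1_{\theta\leq\Lambda_i(s)}\,Q_i(ds,d\theta),\qquad\Lambda_i(s)=f_i(X_i(s)+\xi_i(s)),\qquad s>t .
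\end{equation}
Picard iteration and Gronwall's lemma for the distance $\sum_j\pi_j\E|N_j-N_j'|((t,s])$ give a pathwise unique solution with finite weighted expected counts. Any process with these intensities and this integrability has the same law. This is the standard construction, see \cite[Proposition 3 and Theorem 6]{DFH}. It applies equally to time dependent $1$-Lipschitz rates.

We denote the law of the solution by $\Proba^\xi_{t,\omega}$, and we omit $\xi$ when it is zero. Pathwise uniqueness gives the strong Markov property. Note that $X_i$ and $Z_i$ never include $\xi$. An input is \emph{small} if $|\xi|_\infty\leq\delta$. For a small input,
\begin{equation}\label{eqbasic}
|\Lambda_i(s)-r_i^*|\leq Z_i(s)+\delta,\qquad Z_i(s)\leq B^2+\sum_jw_{ij}N_j([s-1,s)).
\end{equation}

Consider an absolutely convergent integral $\Xi=\sum_j\int g_j(s)(N_j(ds)-\Lambda_j(s)ds)$ over a bounded interval, with deterministic $g$, and let $\langle\Xi\rangle=\sum_j\int g_j^2\Lambda_j\,ds$. Suppose that $0<\theta\leq1/|g|_\infty$. Since $e^x-1-x\leq x^2$ on $[-1,1]$, the exponential supermartingale gives $\E\exp(\pm\theta\Xi-\theta^2\langle\Xi\rangle)\leq1$. Hence $\Proba(|\Xi|>\theta\langle\Xi\rangle+x/\theta)\leq2e^{-x}$, and
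\begin{equation}\label{eqmart}
\|\Xi\|_q\leq\theta\,\|\langle\Xi\rangle\|_q+2q/\theta,\qquad q\geq1 .
\end{equation}
In particular
\begin{equation}\label{eqcount}
\|N_j((s,s'])\|_q\leq2\int_s^{s'}\|\Lambda_j(v)\|_q\,dv+2q .
\end{equation}
Apply \eqref{eqbasic} and \eqref{eqcount} to the Picard iterates, then use Gronwall's and Fatou's lemmas. For a network started at time $0$ with a small input, this gives
\begin{equation}\label{eqcrude}
\sup_j\|N_j((0,T])\|_q+\sup_{j,\;0<s\leq T}\|Z_j(s)\|_q\leq C_{q,T}\,(1+M_q(N^0)).
\end{equation}
All such estimates hold from any starting time, by translation.

\subsection{Two consequences of deterministic stability}
The first lemma transfers stability from the supremum norm to moments. It is essential that $\sigma$ does not depend on $q$: the $q$-th moment then relaxes at rate $q\sigma$, which is as large as we wish.

\begin{lem}\label{lemrelax}
There are constants $\ell,q_0\geq2$ and $\sigma>0$ with the following property. Let $q\geq q_0$. Start the network from any law on $\cH_0$, with any small input, and set $z(s)=\sup_i\|Z_i(s)\|_q$. Then for all $s>0$,
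$$z(s)\leq e^{-\sigma s}\sup_{0<v\leq\ell}e^{\sigma v}z(v)+C(\sqrt{q\delta}+q\delta).$$
\end{lem}

\begin{proof}
Choose $\tau>0$ with $BC_0e^{-\gamma_0\tau}\leq1/8$ and set $\ell=\tau+2$. The matrix $\Pi=we^{\ell w}$ has row sums at most $A=Be^{\ell B}$. We may assume that $z$ is bounded on $(0,\ell]$. By \eqref{eqcount} on $(0,1]$ and \eqref{eqcrude} from time $1$, it is then bounded on bounded intervals.

Fix $s>\ell$. Set $t=s-\tau-1>1$ and $\bar z=\sup_{(s-\ell,s]}z$, and note that $s-\ell=t-1$. For $v>1$ we have $X(v)=\lambda+(h*\Lambda)(v)+\Xi(v)$, where
$$\Xi_i(v)=\sum_j\int_{[v-1,v)}h_{ij}(v-u)\,(N_j(du)-\Lambda_j(u)du).$$

\emph{A pathwise inequality.} For $\beta>0$, let $r^\beta$ solve the rate equation after time $t$, with the history on $(t-1,t]$ obtained by projecting each $\Lambda_j$ on $[r_j^*-\beta,r^*_j+\beta]$. Define
$$b_j(v)=(|\Lambda_j(v)-r_j^*|-\beta)^+\ \text{ on }(t-1,t],\qquad b_j(v)=\delta+|\Xi_j(v)|\ \text{ on }(t,s].$$
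The vector $d_j=|\Lambda_j-r_j^\beta|$ satisfies $d(v)\leq b(v)+w\int_{t-1}^vd$ on $(t-1,s]$, componentwise. Iterating this inequality in $\ell^1(\pi)$ gives $\int_{t-1}^sd\leq e^{\ell w}\int_{t-1}^sb$. Now
$$X(s)-x^*=h*(r^\beta-r^*)(s)+h*(\Lambda-r^\beta)(s)+\Xi(s).$$
By Assumption \ref{hyp} $iii)$ and the choice of $\tau$, almost surely, for all $\beta>0$,
\begin{equation}\label{eqpath}
Z_i(s)\leq\frac\beta8+\sum_j\Pi_{ij}\int_{t-1}^sb_j(v)\,dv+|\Xi_i(s)| .
\end{equation}

\emph{Choice of the level.} Fix $i$ and take the random level $\beta=2Y$, where
$$Y^q=\frac1A\sum_j\Pi_{ij}\int_{t-1}^t|\Lambda_j(v)-r_j^*|^q\,dv$$
(if $Y=0$, let $\beta\to0$). We have $\|Y\|_q\leq\bar z+\delta$. Since $(x-\beta)^+\leq x^q\beta^{1-q}$ for $x\geq0$, \eqref{eqpath} gives
$$Z_i(s)\leq\Big(\frac14+A2^{1-q}\Big)Y+\sum_j\Pi_{ij}\int_t^s(\delta+|\Xi_j(v)|)\,dv+|\Xi_i(s)| .$$
Choose $q_0$ with $A2^{1-q_0}\leq1/8$.

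\emph{The noise.} For $v\in(t,s]$ we have $\|\langle\Xi_j(v)\rangle\|_q\leq\delta B(B+1+\bar z)$. Let $c_1=1/(8B(A\ell+1))$ and apply \eqref{eqmart} with $\theta=\min(\sqrt{q/\delta},c_1/\delta)$. This gives
$$\|\Xi_j(v)\|_q\leq c_1B\bar z+C(\sqrt{q\delta}+q\delta).$$
By Minkowski's inequality, $z(s)\leq\frac12\bar z+E$ with $E=C(\sqrt{q\delta}+q\delta)$.

Define $\sigma$ by $e^{\sigma\ell}=3/2$. The locally bounded function $y(s)=e^{\sigma s}(z(s)-2E)^+$ satisfies $y(s)\leq\frac34\sup_{(s-\ell,s]}y$ for $s>\ell$. It is therefore bounded by $\sup_{(0,\ell]}y$.
\end{proof}

Together with \eqref{eqcount} and \eqref{eqcrude}, the lemma gives, for $q\geq q_0$ and $t>0$,
\begin{equation}\label{equnif}
\sup_i\|Z_i(t)\|_q+\sup_i\|N_i((t-1,t])\|_q\leq C_q\big(1+M_q(N^0)\,e^{-\sigma t}\big).
\end{equation}

From now on $\gamma=\min(\sigma,\gamma_0/2)$. Let $R=\sum_{k\geq1}(Dh)^{*k}$ be the resolvent of the linearized rate equation. The series converges absolutely on bounded time intervals.

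\begin{lem}\label{lemresolvent}
We have $\sup_i\sum_j\int_0^\infty e^{\gamma v}|R_{ij}(v)|\,dv\leq C$. The matrix $G=\Id+\int_0^\infty R$ is the inverse of $\Id-DH$ on $\ell^\infty(I)$.
\end{lem}

\begin{proof}
By Assumption \ref{hyp} $ii)$ and the Lipschitz property,
\begin{equation}\label{eqtaylor}
|f_i(x_i^*+x)-r_i^*-a_ix|\leq2x^2/\eta,\qquad x\in\R .
\end{equation}
Let $b$ be measurable and supported in $I\times(-1,0]$, with $|b|_\infty\leq1$. Then $y=b+R*b$ is bounded by $e^B$ on $(-1,0]$, and $y=Dh*y$ on $(0,\infty)$. Let $r^\varepsilon$ solve \eqref{eqrate} with history $r^*+\varepsilon y$. By \eqref{eqgronwall}, \eqref{eqtaylor} and Gronwall's lemma, $(r^\varepsilon(t)-r^*)/\varepsilon\to y(t)$ in $\ell^\infty$ as $\varepsilon\to0$. Hence $|R*b(t)|_\infty\leq C_0e^Be^{-\gamma_0t}$ for $t>0$. For fixed $i$ and $t$, choose $b_j(t-v)$ to be the sign of $R_{ij}(v)$. We get
$$\sum_j\int_t^{t+1}|R_{ij}(v)|\,dv\leq C_0e^Be^{-\gamma_0t},$$
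which proves the first claim. The second follows by integrating $R=Dh+R*Dh=Dh+Dh*R$.
\end{proof}

\subsection{The effect of one spike}
An \emph{observable} is a bounded measurable function $F$ of the spikes in some interval $(0,T]$, such that
$$|F(N)-F(N')|\leq\sum_j\int\varphi_j(s)\,|N_j-N_j'|(ds).$$
Here the $\varphi_j\geq0$ are deterministic, vanish outside $(0,T]$, and satisfy $\sum_j\sup\varphi_j<\infty$. We set
$$\Phi=\sum_j\int e^{-\gamma s}\varphi_j(s)\,ds .$$
Let $\varepsilon_{t,j}$ denote one spike of neuron $j$ at time $t$. For $t>0$ and $\omega\in\cH_t$, define
$$u_j(t,\omega)=\E_{t,\omega+\varepsilon_{t,j}}F-\E_{t,\omega}F .$$
A \emph{field} is a bounded measurable family $g_j(t,\omega)$ which vanishes for $t>T$. Thus $u$ is a field. Under an expectation, $g_i(s)$ stands for $g_i(s,N|_{(-1,s]})$.

The next identity is a Duhamel formula. We give a proof which covers infinite networks.

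\begin{lem}\label{lemduhamel}
If $\sup_s\sum_i|\xi_i(s)|<\infty$, then
$$\E^\xi_{t,\omega}F-\E_{t,\omega}F=\sum_i\int_t^\infty\E^\xi_{t,\omega}\Big[\big(f_i(X_i(s)+\xi_i(s))-f_i(X_i(s))\big)\,u_i(s)\Big]ds .$$
\end{lem}

\begin{proof}
Let $N$ solve \eqref{eqthin}. Consider the atoms $(s,\theta)$ of the $Q_i$, with $t<s\leq T$, for which $\theta$ lies between $f_i(X_i(s))$ and $f_i(X_i(s)+\xi_i(s))$, both computed along $N$. Their total intensity is bounded, so their number $n$ is integrable. Call their times $T_1<\dots<T_n$, and set $T_0=t$ and $T_k=\infty$ for $k>n$.

Let $N^{(k)}$ equal $N$ up to time $T_k$ included, and solve \eqref{eqthin} with zero input afterwards. Then $N^{(0)}$ has law $\Proba_{t,\omega}$. By pathwise uniqueness, $N^{(k-1)}=N$ before $T_k$ for $1\leq k\leq n$, and $N^{(n)}=N$ up to time $T$. If the atom at $T_k$ belongs to $Q_i$, exactly one of $N^{(k-1)}$ and $N^{(k)}$ accepts it. By the strong Markov property, the conditional expectation of $F(N^{(k)})-F(N^{(k-1)})$ at time $T_k$ is $\pm u_i(T_k,N|_{(-1,T_k)})$. The sign is that of $f_i(X_i+\xi_i)-f_i(X_i)$ at that time. Sum over $k$ and apply the compensation formula.
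\end{proof}

After time $t$, the spike $\varepsilon_{t,j}$ acts as the small input $\xi^{t,j}_i(s)=h_{ij}(s-t)$. That is, $\E_{t,\omega+\varepsilon_{t,j}}F=\E^{\xi^{t,j}}_{t,\omega}F(N+\varepsilon_{t,j})$. Lemma \ref{lemduhamel} therefore gives
\begin{equation}\label{equ}
u=\psi+\cK u,\qquad|\psi_j(t,\omega)|\leq\varphi_j(t),
\end{equation}
where $\psi_j(t,\omega)=\E^{\xi^{t,j}}_{t,\omega}[F(N+\varepsilon_{t,j})-F(N)]$ and
\begin{align*}
(\cK g)_j(t,\omega)&=\sum_i\int_0^1\E^{\xi^{t,j}}_{t,\omega}\big[\Delta_{ij}(v)\,g_i(t+v)\big]\,dv,\\
\Delta_{ij}(v)&=f_i(X_i(t+v)+h_{ij}(v))-f_i(X_i(t+v)).
\end{align*}
We shall compare $\cK$ with
$$(\cK_0g)_j(t,\omega)=\sum_i\int_0^1a_ih_{ij}(v)\,\E_{t,\omega}[g_i(t+v)]\,dv .$$
By the bound on column sums, $\cK^k$ and $\cK_0^k$ have norm at most $(BT)^k/k!$ for the supremum norm on fields. Hence $\Id-\cK$ and $\Id-\cK_0$ are inverted by their Neumann series. The Markov property gives
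\begin{equation}\label{eqK0}
\big((\Id-\cK_0)^{-1}g\big)_j(t,\omega)=g_j(t,\omega)+\sum_i\int_0^\infty R_{ij}(v)\,\E_{t,\omega}[g_i(t+v)]\,dv .
\end{equation}

\subsection{The contraction estimate}
The operator $\cK-\cK_0$ is not small in the supremum norm, because potentials may be far from $x^*$. We build a norm in which it is small. It involves an integer $p\geq q_0$ and a number $\Theta\geq1$, to be chosen below.

Let $\mu$ be a finite positive measure on $\cH_t$, with mass $\mu(1)$. We write $\E^\xi_\mu=\int\mu(d\omega)\E^\xi_{t,\omega}$, and we denote by $\mu^\xi_v$ the corresponding measure on $\cH_{t+v}$. Define
$$W(\mu)=\sup_{\xi\text{ small}}\ \sup_{i\in I}\ \sup_{0<v\leq\ell}e^{p\sigma v}\,\E^\xi_\mu\big[Z_i(t+v)^p\big],\qquad\cS(\mu)=\mu(1)+\Theta\,W(\mu).$$
Both functionals are monotone, subadditive and positively homogeneous.

We have $(x+y)^p\leq2x^p+C_py^p$ for $x,y\geq0$. So Lemma \ref{lemrelax} gives $\E^\xi_\mu[Z_i(t+v)^p]\leq2e^{-p\sigma v}W(\mu)+C_p\delta\,\mu(1)$ for all $v>0$ and all small $\xi$. The concatenation of two small inputs is small. By the Markov property there is thus a constant $K_p$ such that
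\begin{equation}\label{eqW}
W(\mu^\xi_v)\leq2e^{-p\sigma v}W(\mu)+K_p\,\delta\,\mu(1),\qquad v>0,\ \xi\text{ small}.
\end{equation}

A \emph{majorant} of a field $g$ is a deterministic measurable family $c_j(t)\geq0$ such that
$$\int|g_j(t,\omega)|\,\mu(d\omega)\leq c_j(t)\,\cS(\mu)$$
for all $j$, all $t>0$ and all $\mu$ on $\cH_t$ with $\cS(\mu)<\infty$. We set
$$[g]=\inf\Big\{\sum_j\int_0^\infty e^{-\gamma t}c_j(t)\,dt\ :\ c\text{ is a majorant of }g\Big\}.$$
This functional is subadditive, and any deterministic pointwise bound is a majorant. Thus $[\psi]\leq\Phi$. Moreover $[u]<\infty$. Indeed $u=\sum_k\cK^k\psi$, and $|(\cK^k\psi)_j|\leq\frac{T^k}{k!}\sum_i(w^k)_{ij}\sup\varphi_i$, which is summable in $(j,k)$ by the bound on row sums.

We shall use twice the following consequence of Fubini's theorem. If $\rho\geq0$ and $c'_j(t)=\sum_i\int_0^\infty\rho_{ij}(v)c_i(t+v)dv$, then
\begin{equation}\label{eqfubini}
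\sum_j\int_0^\infty e^{-\gamma t}c'_j(t)\,dt\leq\Big(\sup_i\sum_j\int_0^\infty e^{\gamma v}\rho_{ij}(v)\,dv\Big)\sum_i\int_0^\infty e^{-\gamma t}c_i(t)\,dt .
\end{equation}
Suppose that $\Theta K_p\delta\leq1$. Then \eqref{eqW} gives $\cS(\mu^0_v)\leq2\cS(\mu)$. By \eqref{eqK0}, \eqref{eqfubini} and Lemma \ref{lemresolvent},
\begin{equation}\label{eqGamma}
\big[(\Id-\cK_0)^{-1}g\big]\leq\Gamma\,[g],
\end{equation}
where the constant $\Gamma$ \emph{does not depend on $p$ or $\Theta$}.
\medskip

The next lemma says that, near equilibrium, one spike hardly changes the law of the future.

\begin{lem}\label{lemTV}
Let $\mu$ be a probability measure on $\cH_t$ and $\zeta=\delta+W(\mu)^{1/p}$. For every $j$,
$$\int\mu(d\omega)\,d_{TV}\big(\Proba^{\xi^{t,j}}_{t,\omega},\Proba_{t,\omega}\big)\leq C\sqrt\zeta ,$$
where the laws are restricted to $\cH_{t+1}$.
\end{lem}

\begin{proof}
Let $\Lambda_i^0=f_i(X_i)$ and $\Lambda^1_i=f_i(X_i+\xi_i^{t,j})$, seen as functionals of the path, and let $P^0,P^1$ be the two laws. These need not be absolutely continuous with respect to each other, since $f_i$ may vanish. So let $\hat P$ be the law of the network with intensities $\hat\Lambda_i=\max(\Lambda^0_i,\Lambda_i^1)$. Ratios are only evaluated where $\hat\Lambda_i>0$.

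For $k=0,1$ we have $0\leq\sum_i(\hat\Lambda_i-\Lambda^k_i)\leq B$. Under $\hat P$, the stochastic exponential of $\sum_i\int(\Lambda_i^k/\hat\Lambda_i-1)(dN_i-\hat\Lambda_ids)$ is therefore a martingale on $[t,t+1]$, with values in $[0,e^B]$. By Girsanov's theorem \cite[Chapter III]{JS} and uniqueness in law, it is the density of $P^k$. Hence the relative entropy satisfies
$$\mathrm{Ent}(P^k|\hat P)=\E_{P^k}\sum_i\int_t^{t+1}\Big(\Lambda^k_i\ln\frac{\Lambda^k_i}{\hat\Lambda_i}-\Lambda_i^k+\hat\Lambda_i\Big)ds\leq\E_{P^k}\sum_i\int_t^{t+1}\frac{(\Lambda^1_i-\Lambda^0_i)^2}{\hat\Lambda_i}\,ds .$$
If $Z_i+\delta\leq\eta$, the last integrand is at most $4(\sqrt{\Lambda^1_i}-\sqrt{\Lambda^0_i})^2\leq4w_{ij}\delta/\eta^2$. Otherwise it is at most $|\Lambda^1_i-\Lambda^0_i|\leq w_{ij}\leq w_{ij}(Z_i+\delta)/\eta$. In both cases it is at most $Cw_{ij}(Z_i+\delta)$. Since $\sum_iw_{ij}\leq B$, we obtain $\int\mu(d\omega)\,\mathrm{Ent}(P^k|\hat P)\leq C\zeta$. Pinsker's inequality, the triangle inequality and Jensen's inequality conclude the proof.
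\end{proof}

\begin{prop}\label{propkey}
One can choose $p$, $\Theta$ and $\delta_0$, depending only on $(B,\eta,C_0,\gamma_0)$, such that for $\delta\leq\delta_0$ every observable satisfies $[u]\leq2\Gamma\Phi$.
\end{prop}

\begin{proof}
Fix $j,t$, write $\xi=\xi^{t,j}$, and let $\mu$ be a probability measure on $\cH_t$ with $\cS(\mu)<\infty$. By Assumption \ref{hyp} $ii)$,
$$|\Delta_{ij}(v)-a_ih_{ij}(v)|\leq w_{ij}\,\chi_{i,v},\qquad\chi_{i,v}=2\min\Big(1,\frac{Z_i(t+v)+\delta}\eta\Big).$$
For a field $g$, decompose the integrand of $(\cK-\cK_0)g$ as
$$\E^\xi_{t,\omega}\big[(\Delta_{ij}(v)-a_ih_{ij}(v))\,g_i(t+v)\big]+a_ih_{ij}(v)\,\big(\E^\xi_{t,\omega}-\E_{t,\omega}\big)[g_i(t+v)] .$$
This gives
\begin{equation}\label{eqnu}
\int|((\cK-\cK_0)g)_j(t,\cdot)|\,d\mu\leq\sum_iw_{ij}\int_0^1\Big(\int|g_i(t+v,\cdot)|\,d\nu_{i,v}\Big)dv,
\end{equation}
where $\nu_{i,v}$ is the positive measure on $\cH_{t+v}$ defined by
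$$\nu_{i,v}=\chi_{i,v}\,\mu_v^\xi+\int\mu(d\omega)\,\big|\Proba^\xi_{t,\omega}-\Proba_{t,\omega}\big| .$$
Here $|\cdot|$ is the variation of the signed measure restricted to $\cH_{t+v}$.

We bound the two parts of $\cS(\nu_{i,v})$ separately. For the mass, use $\min(1,x)\leq\sqrt x$, Lemma \ref{lemTV} and $(\Theta W)^{1/(2p)}\leq1+\Theta W$:
$$\nu_{i,v}(1)\leq C\sqrt\zeta\leq C_1\big(\sqrt\delta+\Theta^{-1/(2p)}\big)\cS(\mu),$$
with $C_1$ independent of $p$ and $\Theta$. For the weight, use $\nu_{i,v}\leq3\mu^\xi_v+\mu^0_v$ and \eqref{eqW}:
$$\Theta\,W(\nu_{i,v})\leq\big(8e^{-p\sigma v}+4\Theta K_p\delta\big)\cS(\mu).$$
By homogeneity the resulting bound on $\cS(\nu_{i,v})$ holds for every finite $\mu$. From \eqref{eqnu} and \eqref{eqfubini} we deduce
$$[(\cK-\cK_0)g]\leq Be^\gamma\Big(\frac8{p\sigma}+C_1\Theta^{-1/(2p)}+C_1\sqrt\delta+4\Theta K_p\delta\Big)[g].$$
Choose first $p$, then $\Theta$, then $\delta_0$, so that for $\delta\leq\delta_0$ the factor is at most $1/(2\Gamma)$ and $\Theta K_p\delta\leq1$. By \eqref{equ}, $u=(\Id-\cK_0)^{-1}(\psi+(\cK-\cK_0)u)$. So \eqref{eqGamma} gives $[u]\leq\Gamma\Phi+\frac12[u]$. Since $[u]<\infty$, the result follows.
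\end{proof}

We now fix these parameters, assume $\delta\leq\delta_0$, and set $p_*=p+1$.

\begin{cor}\label{corforget}
Let $N^0$ and $\tilde N^0$ be initial conditions on the same probability space, both with $M_{p_*}\leq M$. For every observable,
$$\E\big|\E_{0,N^0}F-\E_{0,\tilde N^0}F\big|\leq C(1+M)^{p_*}\,\Phi .$$
\end{cor}

\begin{proof}
Suppose first that $N^0$ and $\tilde N^0$ agree outside a finite set of neurons. On $(0,\infty)$, starting from $N^0$ amounts to starting from $\tilde N^0$ with the input
$$\xi_i(s)=\sum_j\int h_{ij}(s-v)\,(N_j^0-\tilde N_j^0)(dv).$$
This input vanishes for $s>1$, and $\|\xi_i(s)\|_{p_*}\leq2BM$. Given the initial conditions, Lemma \ref{lemduhamel} applies. The quantity to be estimated is thus at most
$$\sum_i\int_0^1\Big(\int|u_i(s,\cdot)|\,d\mu_{i,s}\Big)ds,\qquad\mu_{i,s}(\cdot)=\E\Big[|\xi_i(s)|\;\Proba^\xi_{0,\tilde N^0}\big(N|_{(-1,s]}\in\cdot\big)\Big].$$
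Apply \eqref{eqcrude} on $(0,s]$ to the network started from $N^0$, and again on $(s,s+\ell]$. The variables $Z_k(s+v)$ which appear in $W(\mu_{i,s})$ then have $L^{p_*}$ norm at most $C(1+M)$, before weighting by $|\xi_i(s)|$. H\"older's inequality gives $\cS(\mu_{i,s})\leq C(1+M)^{p_*}$. The sum above is therefore at most $C(1+M)^{p_*}e^\gamma[u]$, and Proposition \ref{propkey} applies.

In general, replace $N^0$ by the initial condition equal to $N^0$ on a finite set $J$ and to $\tilde N^0$ elsewhere. Let $N^J$ be the corresponding network, driven by the same Poisson measures as $N$. As $J\uparrow I$, Gronwall's lemma in $\ell^1(\pi)$ gives $\E|N^J_j-N_j|((0,T])\to0$ for each $j$. These quantities are uniformly bounded by \eqref{eqcrude}, and $\sum_j\sup\varphi_j<\infty$. Hence $F(N^J)\to F(N)$ in $L^1$.
\end{proof}

We shall use two kinds of observables.
\begin{itemize}
\item The indicator of an event depending on the spikes in $J\times(t,T]$, with $J$ finite and $t\geq0$. Here $\Phi\leq|J|e^{-\gamma t}/\gamma$. This bound does not depend on $T$, so the corollary extends to $T=\infty$ by a monotone class argument.
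\item A bounded $2$-Lipschitz function of $X_i(t)$, with $t>1$. Here $\varphi_j=2w_{ij}\1_{[t-1,t)}$ and $\Phi\leq Ce^{-\gamma t}$. Boundedness is removed by truncation.
\end{itemize}

\subsection{Proof of Theorem \ref{thmerg}}
Take two initial conditions with $M_{p_*}\leq M$, and let $t_0=\sigma^{-1}\ln(1+M)$. By \eqref{equnif}, at time $t_0$ both networks are in a state with $M_{p_*}\leq C$. Apply Corollary \ref{corforget} from time $t_0$, and note that $e^{\gamma t_0}\leq1+M$. For $t>t_0+1$, the laws of the two networks on $J\times(t,\infty)$ are within $C|J|(1+M)e^{-\gamma t}$ in total variation, and their mean intensities at time $t$ are within $C(1+M)e^{-\gamma t}$. For $t\leq t_0+1$ we have $(1+M)e^{-\gamma t}\geq e^{-\gamma}$, so the first bound is trivial and the second follows from \eqref{equnif}.
\smallskip

\emph{Existence.} Start the network from the empty configuration at time $-S$, with $S$ real. By \eqref{equnif}, its counts on unit intervals are bounded in every $L^q$, uniformly in $S$, in time and in the neuron. By the bound just proved, its laws on $J\times(t,\infty)$ form a Cauchy family in total variation as $S\to\infty$, for every finite $J$ and every $t\in\R$. The limits are consistent and invariant under time shifts. They define a stationary family $\bar N$ without simultaneous points, with the same moment bounds.

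Let $s<t$, and let $U$ be a bounded function of the spikes of finitely many neurons in a bounded interval before $s$. The identity
$$\E\Big[U\Big(N_i((s,t])-\int_s^tf_i(X_i(v))\,dv\Big)\Big]=0$$
passes to the limit, because $X_i(v)$ is approximated in $L^2$, uniformly in $S$ and $v$, by sums over finitely many neurons. So $\bar N$ is a stationary version. Lemma \ref{lemrelax} with $s\to\infty$ gives \eqref{eqstatmom} for $q\geq q_0$, hence for all $q\geq1$.
\smallskip

\emph{Convergence and uniqueness.} Taking the past of $\bar N$ as second initial condition proves \eqref{eqTV} and \eqref{eqmeanconv}. If $N$ is a stationary version with bounded moments of order $p_*$, the left hand side of \eqref{eqTV} does not depend on $t$. It thus vanishes, and $N$ has the law of $\bar N$. If $I$ is finite, the same conclusion holds without any moment assumption: apply \eqref{eqTV} conditionally on the past and use dominated convergence. \qed

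\subsection{Proof of the LLN and CLT}
Let $\mathcal F_0$ be the past of $\bar N$ at time $0$. Apply Corollary \ref{corforget} to two independent copies of this past. By Jensen's inequality, in the stationary regime,
\begin{equation}\label{eqcond}
\E\big|\E[F|\mathcal F_0]-\E F\big|\leq C\Phi .
\end{equation}
So the stationary sequence $\big((\bar N_j((k,k+1]))_{j\in J}\big)_{k\in\Z}$ has strong mixing coefficients $\alpha(k)\leq C|J|e^{-\gamma k}$. It is ergodic, which gives the LLN for $\bar N$.

We use Ibragimov's theorem \cite{ibragimov} in the following form. If a stationary real sequence has a finite fourth moment and $\sum_k\alpha(k)^{1/2}<\infty$, then its covariances are summable, and its centered partial sums divided by $\sqrt k$ converge in law to a centered Gaussian (possibly degenerate) whose variance is the sum of the covariances. With the Cram\'er--Wold device, this gives the existence of $\Sigma$ and the CLT for $\bar N$. The last incomplete unit interval is negligible.

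Neither statement is affected by the spikes in a fixed bounded interval. By \eqref{eqTV}, $N$ and $\bar N$ can be coupled so as to agree on $J\times(t,\infty)$ with probability tending to $1$ as $t\to\infty$. Theorem \ref{thmclt} follows. \qed

\subsection{Proof of Theorem \ref{thmformula}}
The matrix $G$ was constructed in Lemma \ref{lemresolvent}. We work in the stationary regime and drop the bars. Write
\begin{equation}\label{eqrem}
\Lambda_i(t)=r_i^*+a_i(X_i(t)-x_i^*)+e_i(t),\qquad\epsilon=\sup_i\|e_i(0)\|_2 .
\end{equation}
By \eqref{eqtaylor} and \eqref{eqstatmom}, $\epsilon\leq C\delta$. In the rectified case, $|e_i|\leq2Z_i\1_{Z_i>\eta}$, so that $\epsilon^2\leq4\sup_i(\|Z_i\|_q/\eta)^q$ for every $q\geq2$. Take $q=c/\delta$, with $c$ so small that \eqref{eqstatmom} gives $\|Z_i\|_q\leq\eta/2$, and decrease $\delta_0$ so that $q\geq2$. Then $\epsilon\leq Ce^{-c'/\delta}$. In this case we also have $r^*=Dx^*=D\lambda+DHr^*$, that is $r^*=GD\lambda$. It remains to bound the two errors by $C\epsilon$ and $C\sqrt\epsilon$.

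Taking expectations in \eqref{eqrem} gives $m-r^*=DH(m-r^*)+\E e(0)$. Hence $|m-r^*|_\infty\leq C\epsilon$.

The variable $e_i(t)$ is a $2$-Lipschitz function of $X_i(t)$. By \eqref{eqcond}, $V=\E[e_i(t)|\mathcal F_0]-\E e_i(t)$ satisfies $\|V\|_1\leq Ce^{-\gamma t}$. Also $\|V\|_3\leq C$, so $\|V\|_2\leq\|V\|_1^{1/4}\|V\|_3^{3/4}\leq Ce^{-\gamma t/4}$. Therefore $|\Cov(e_i(0),e_i(t))|\leq C\epsilon\,e^{-\gamma t/4}$, and
$$\Var\Big(\int_0^Te_i(t)\,dt\Big)\leq C\epsilon\,T .$$
Set $Y_i=N_i((0,T])-m_iT$ and $\mathcal M_i=N_i((0,T])-\int_0^T\Lambda_i\,dt$. The variable $\int_0^T(X_i-\E X_i)dt$ differs from $(HY)_i$ only through the spikes within distance $1$ of the times $0$ and $T$, hence by at most $C$ in $L^2$. Integrating \eqref{eqrem} and centering, we get
$$(\Id-DH)Y=\mathcal M+\mathcal E,\qquad\sup_i\|\mathcal E_i\|_2\leq C(1+\sqrt{\epsilon T}).$$
So $Y=G\mathcal M+G\mathcal E$. We have $\E[\mathcal M_j\mathcal M_l]=m_jT\,\1_{j=l}$, and the rows of $G$ are bounded in $\ell^1$. Dividing by $T$ and letting $T\to\infty$, we obtain $|\Sigma_{ik}-\sum_jG_{ij}m_jG_{kj}|\leq C\sqrt\epsilon$. Replacing $m$ by $r^*$ costs at most $C\epsilon$. \qed

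\subsection{Proof of Theorem \ref{thmconverse}}\label{secconv}
Assume (a). For $t>0$, each copy in the rate equation of the replica solves \eqref{eqrate} with the history averaged over the copies. So the replica satisfies Assumption \ref{hyp} with the same constants, and with $\delta=B/K$. Theorem \ref{thmerg} gives (b).
\smallskip

Assume (b). Constants may now depend on those in (b). Let $r$ solve \eqref{eqrate} with a non negative history $r^0$. Start the replica from independent Poisson processes, each copy of $j$ having intensity $r^0_j$. Then $M_{p_*}\leq C(1+|r^0|_\infty)$. Set $\Lambda=r^0$ on $(-1,0]$, so that $X=\lambda+h*\Lambda+\Xi$ for all $t>0$, with the kernels of the replica. By \eqref{eqcrude}, each component of $\Xi(t)$ has variance at most $C_{T,r^0}/K$ for $t\leq T$. Gronwall's lemma shows that the mean intensity of each copy of $i$ converges to $r_i(t)$ as $K\to\infty$.

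Apply this to the histories $r^0$ and $r^*$, and subtract the two instances of \eqref{eqmeanconv}. We obtain
\begin{equation}\label{eqaffine}
|r(t)-r^*|_\infty\leq C\,(1+|r^0-r^*|_\infty)\,e^{-\gamma t}.
\end{equation}
Restarting at time $1$ and using \eqref{eqgronwall} extends this to signed histories.

It remains to remove the additive constant. Choose $T$ with $2Ce^{-\gamma T}\leq\eta/B$, and set $\varepsilon=\eta B^{-2}e^{-BT}$. If $|r^0-r^*|_\infty\geq\varepsilon$, then \eqref{eqaffine} gives $iii)$ with $C_0=2C/\varepsilon$ and $\gamma_0=\gamma$. If $|r^0-r^*|_\infty\leq\varepsilon$, then $r$ stays within $\eta/B$ of $r^*$, by \eqref{eqgronwall} before time $T$ and by \eqref{eqaffine} afterwards. The argument of $f_i$ thus stays in $[x_i^*-\eta,x^*_i+\eta]$, where $f_i$ is affine. On this ball of histories, $r-r^*$ therefore depends linearly on $r^0-r^*$. The bound already proved on the sphere of radius $\varepsilon$ extends to the ball by scaling. \qed

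\section{Final comments.}

For networks of many weak synapses, the effect of inhibition on stability, rates and covariances can thus be read on the rate equation. Any new stability criterion for \eqref{eqrate} in the supremum norm gives, through Theorem \ref{thmerg}, an ergodic theorem for spiking networks of arbitrary size.

The results have limits. The threshold $\delta_0$ can be computed from the proof, but it is very small, and we have not tried to optimize it. Theorem \ref{thmconverse} concerns ergodicity which is uniform as the synapses become weak. It does not prevent a given finite network from being ergodic when its rate equation oscillates or has several equilibria. Our assumptions exclude neurons sitting at the kink of $x^+$, self-inhibition of order one such as a refractory period, and the balanced scaling in which each neuron has $K$ synapses of size $K^{-1/2}$. Finally, for infinite networks we do not know whether the moment of order $p_*$ in the uniqueness statement can be replaced by a first moment.

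\end{document}
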